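\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[headings]{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{definition}[equation]{Definition}
\newtheorem{discussion}[equation]{Discussion}
\newtheorem{construction}[equation]{Construction}
\newtheorem{example}[equation]{Example}
\newcommand{\pf}{\mathrm{perf}}
\newcommand{\ints}{\mathbb Z}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fa}{\mathfrak a}
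\newcommand{\fb}{\mathfrak b}
\newcommand{\fQ}{\mathfrak Q}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\height}{ht}

\title{On direct summands of regular rings in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Bbbk$ be an algebraically closed field of characteristic $p>0$, $S$ a
power series ring or a graded polynomial ring over $\Bbbk$, and $R$ a direct
summand of $S$ over which $S$ is finite. We put no condition on the degree of
the extension, which need not be Galois or separable. We show that $R=A^H$,
where $H$ has order prime to $p$ and $A$ is regular up to Frobenius in the
following senses:
\begin{enumerate}
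\item the perfect closure of $S$ is faithfully flat over that of $A$;
\item $A$ lies between two regular rings, the larger having $p$-power rank
over the smaller;
\item in the graded case, a power of the Frobenius map of $A$ factors through
a polynomial ring.
\end{enumerate}
This gives a form of the Shank-Wehlau-Broer conjecture for all finite
unipotent group schemes, for which the literal statement is false. It also
shows that in odd characteristic no quadric cone with an isolated singularity
and of dimension at least three has a finite regular cover.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Bbbk$ be an algebraically closed field of characteristic $p>0$. We
consider \emph{finite} extensions $R\subseteq S$ of two kinds:
\begin{itemize}
\item[(L)] $S=\Bbbk[[x_1,\ldots,x_n]]$ and $R$ is a complete local
$\Bbbk$-subalgebra;
\item[(G)] $S=\Bbbk[x_1,\ldots,x_n]$, with variables of positive integer
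degrees, and $R$ is a graded $\Bbbk$-subalgebra.
\end{itemize}
A regular $R$ is a direct summand of $S$ as an $R$-module. So is the ring of
invariants of a group of order prime to $p$ acting on a regular intermediate
ring. How far is an arbitrary direct summand from these examples?

Two cases have been settled. Suppose first that $R=S^G$ for a finite $p$-group
$G$ acting linearly. Shank and Wehlau~\cite{SW} conjectured, in the formulation
of Broer~\cite{Bro05}, that $R$ is a polynomial ring if it is a direct summand.
Broer~\cite{Bro10} proved this for abelian groups, and Kummini and
Mondal~\cite{KM} for groups of order $p^3$ and for four-dimensional
representations over $\mathbb F_p$. Chen~\cite[Theorem~1.3]{Che} recently proved
it in general. Suppose next that $R$ is normal and that the degree of $S$ over
$R$ is prime to $p$, so that the trace gives a splitting.
Liu~\cite[Theorem~1.2]{Liu} showed that $R$ is then a tame quotient of a regular
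ring, and settled the corresponding conjecture in characteristic zero; see
also~\cite{FC}.

These results leave out non-linear actions of $p$-groups, actions of
infinitesimal group schemes, and non-Galois extensions of degree divisible by
$p$. In that generality a direct summand need not be a tame quotient of a
regular ring (Example~\ref{ex:alpha}). Our main theorem says that it is one up
to Frobenius, in three precise senses. For a domain $D$ of characteristic $p$
write $D_\pf=\bigcup_q D^{1/q}$, where $q$ always denotes a power of $p$. The
symbol $D\langle z\rangle$ means $D[[z]]$ in case~(L) and $D[z]$ in case~(G).

\begin{theorem}\label{thm:main}
Assume that $R$ is a direct summand of $S$. Then there are a normal ring $A$
with $R\subseteq A\subseteq S$, \'etale over $R$ in codimension one, and a
finite group $H$ acting faithfully on $A$ with $A^H=R$, such that the following
hold.
\begin{enumerate}
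\item\label{it:tame} The order of $H$ is prime to $p$.
\item\label{it:flat} $S_\pf$ is faithfully flat over $A_\pf$.
\item\label{it:sand} There are finite extensions
\[
\Bbbk\langle u_1,\ldots,u_n\rangle\subseteq A\subseteq
\Bbbk\langle z_1,\ldots,z_n\rangle
\]
in which the rank of the last ring over the first is a power of $p$.
\item\label{it:retr} In case~(G), for some $q$ the inclusion
$A\subseteq A^{1/q}$ is a composite of graded $\Bbbk$-algebra maps
$A\to B'\to A^{1/q}$, where $B'$ is a positively graded polynomial ring in
finitely many variables.
\end{enumerate}
\end{theorem}

With $q=1$, statement~\eqref{it:retr} would say that $A$ is a polynomial ring,
and~\eqref{it:flat} without the perfect closures would say that $A$ is regular.
Coherence descends along faithfully flat maps, so~\eqref{it:flat} implies that
$A$ is $F$-coherent in the sense of Shimomoto~\cite{Shi}. A strongly
$F$-regular ring splits off from each finite extension~\cite{HH94}. Hence the
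theorem applies to every strongly $F$-regular complete local $\Bbbk$-algebra
with residue field $\Bbbk$ that has a finite regular cover.

The pair $(A,H)$ is defined for every normal $R$
(Construction~\ref{con:A}). If the splitting is also allowed to hold only up
to Frobenius, the theorem becomes a characterization.

\begin{theorem}\label{thm:iff}
Assume that $R$ is normal. The following are equivalent:
\begin{itemize}
\item[(1)] there is an $R$-linear map $\psi:S\to R_\pf$ with $\psi(1)=1$;
\item[(2)] $(A,H)$ satisfies \eqref{it:tame} and \eqref{it:flat}.
\end{itemize}
They imply \eqref{it:sand}. In case~(G) they are also equivalent to:
\begin{itemize}
\item[(3)] $(A,H)$ satisfies \eqref{it:tame} and \eqref{it:retr}.
\end{itemize}
\end{theorem}

For invariant rings we obtain the following.

\begin{corollary}\label{cor:gs}
Let a finite group scheme $G$ act on $S$, not necessarily linearly, and
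preserving degrees in case~(G). Assume that $G(\Bbbk)$ is a $p$-group. If $S^G$
is a direct summand of $S$, then \eqref{it:flat}--\eqref{it:retr} hold with
$A=S^G$.
\end{corollary}

Here $S^G$ can be singular, already for a linear action of
$\alpha_p\times\alpha_p$ in dimension four.
Statement~\eqref{it:sand} also gives obstructions to finite regular covers.

\begin{corollary}\label{cor:top}
\leavevmode
\begin{itemize}
\item[(1)] In case~(L) of Theorem~\ref{thm:main}, the punctured spectrum $U$ of
$A$ has $H^i_{\textup{\'et}}(U,\ints/\ell)=0$ for all primes $\ell\ne p$ and all
$0<i<2n-1$.
\item[(2)] Let $Y$ be a smooth projective complete intersection of dimension
$m\geq2$. If the completed local ring at the vertex of the cone over $Y$ is a
direct summand of a regular local ring finite over it, then $\deg Y$ is a power
of $p$.
\item[(3)] If $p$ is odd and $Y$ is a smooth quadric of dimension $m\ge2$, then
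that ring has no finite regular extension domain. In particular there is no
surjective morphism $\mathbb P^m\to Y$, separable or not.
\end{itemize}
\end{corollary}

Over $\mathbb C$ the last assertion is a case of a theorem of
Lazarsfeld~\cite{Laz}.

We do not prove that $A_\pf$ is the perfect closure of a regular ring; compare
the question on $F$-coherent rings raised in~\cite{AS}. Nor do we
prove~\eqref{it:retr} in case~(L).

The proof has two parts. Flatness comes from the Chevalley-Serre argument that
reflections act trivially on minimal syzygies~\cite{Ser}. As in~\cite{Liu}, we
run it in the absolute integral closure. Since we cannot divide by the degree,
we average with $q$-th roots of the splitting, whose denominators become
negligible as $q$ grows; this device is borrowed from tight closure theory.
In the second part the Hilbert ideal is replaced by a larger ideal that is
always a complete intersection, on the model of the generalized invariants of
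Kac and Peterson~\cite{KP}. The main new step is to adjoin variables until this
ideal has generators lying in both the regular ring and the perfect subring,
while keeping those generators minimal.

Section~\ref{sec:prelim} constructs $A$ and $H$, and Section~\ref{sec:flat}
proves flatness. Sections~\ref{sec:J} and~\ref{sec:tower} carry out the second
part. The results above are deduced in Section~\ref{sec:proofs}, and
Section~\ref{sec:examples} contains examples.

\section{Preliminaries}\label{sec:prelim}

\begin{notation}
Let $R\subseteq S$ be as in (L) or (G), with $R$ normal; a direct summand of $S$
is always normal. Write $\fm$ for the (homogeneous) maximal ideal of $S$, and
put $K=\Frac R$ and $L=\Frac S$. Fix an algebraic closure $\overline K$ of $L$.
For a domain $D$, its integral closure in an algebraic closure of $\Frac D$ is
$D^+$. Thus $R^+=S^+\subseteq\overline K$.
\end{notation}

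\begin{discussion}\label{disc:perf}
Automorphisms of a domain extend uniquely to its perfect closure. The ring
$S_\pf$ is faithfully flat over $S$. If a perfect $S$-algebra is flat over $S$,
then applying Frobenius shows that it is flat over every $S^{1/q}$, hence over
$S_\pf$.

We use the equational criterion: a $P$-algebra $\Omega$ is flat if and only if,
for every $f\in P^m$, the module of relations on $f$ over $\Omega$ is generated
by relations over $P$.

We also use the theorem of Hochster and Huneke~\cite{HH92}: if $D$ is an
excellent local domain of characteristic $p$, then every system of parameters
of $D$ is a regular sequence on $D^+$.
\end{discussion}

\begin{lemma}\label{lem:fd}
Let $\fp$ be a prime of $S$ of height $h$ and $C=(S/\fp)^+$. Then
$\Tor_i^S(-,C)=0$ for $i>h$. In particular $R^+$ is faithfully flat over $S$ and
over $S_\pf$.
\end{lemma}

\begin{proof}
Let $i\le n$ be largest with $\Tor_i^S(-,C)\neq0$. Then
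$\Tor_i^S(S/\fr,C)\ne0$ for some prime $\fr$. Every $x\notin\fr$ acts injectively
on this module, because $\Tor_{i+1}^S(S/(\fr,x),C)=0$. Hence its localization at
$\fr$ is non-zero, and $\fr\supseteq\fp$. This localization is the $i$-th Koszul
homology of $C_\fr=(S_\fr/\fp S_\fr)^+$ on $\height\fr$ generators of $\fr S_\fr$.
That ideal contains a $C_\fr$-regular sequence of length $\height\fr-h$.
Therefore $i\le h$.
\end{proof}

\begin{construction}\label{con:A}
Let $L_1$ be the separable closure of $K$ in $L$, and $\Gamma$ the Galois group
of the Galois closure of $L_1/K$. Let $T$ be the integral closure of $R$ in this
Galois closure. Then $S\subseteq T_\pf$, and $\Gamma$ acts on $T_\pf$. Let
$N\trianglelefteq\Gamma$ be generated by the inertia groups
\[
I_\fq=\{\sigma\in\Gamma\mid \sigma x-x\in\fq\text{ for all }x\in T\}
\]
of the height-one primes $\fq$ of $T$. Put $A=T^N$ and $H=\Gamma/N$, so that
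$A^H=R$.

In case~(L), $T$ is local with residue field $\Bbbk$. In case~(G), $T$ is
$\mathbb N$-graded and $\Gamma$ preserves degrees, as we now check. The ring
$S_1=S\cap L_1$ is stable under scaling by $\Bbbk^\times$, so it is graded. The
ring generated by its conjugates is the quotient of
$\bigotimes_{\sigma\in\Gamma}S_1$, taken over $R$, by a minimal prime. That prime
is homogeneous, and $\Gamma$ acts by permuting the factors. The normalization of
this graded domain is $T$, and $T_0=\Bbbk$.

In both cases, $T$ has just one prime $\fm_T$ over the maximal ideal of $R$, and
its residue field is $\Bbbk$. If $I_\fq\neq1$ then $\fq\subseteq\fm_T$. Indeed, in
case~(G) such a $\fq$ is minimal over the non-zero homogeneous ideal generated by
the elements $\sigma x-x$, for any $1\ne\sigma\in I_\fq$.
\end{construction}

\begin{lemma}\label{lem:AinS}
$A$ is \'etale over $R$ in codimension one, and $A\subseteq S$.
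\end{lemma}

\begin{proof}
Inertia groups in $H$ are the images of inertia groups in
$\Gamma$~\cite[Ch.~V, \S2]{Bou}. They are therefore trivial at height-one primes,
which gives the first assertion~\cite[V, \S2]{SGA1}.

Let $D$ be the integral closure of $S$ in the compositum of $L$ and $\Frac A$. A
height-one prime $\fr$ of $S$ contracts to a height-one prime of $R$. So
$S_\fr\otimes_RA$ is \'etale over $S_\fr$, and $D_\fr$ is one of its factors. By
purity of the branch locus~\cite[X, 3.1]{SGA1}, $D$ is \'etale over $S$. Since
$D\subseteq T_\pf$, it has a single prime over $\fm$, with residue field $\Bbbk$.
Hence $D=S$.
\end{proof}

The trace argument in the next lemma is familiar for strongly $F$-regular
rings; see~\cite{CST}.

\begin{lemma}\label{lem:psi}
Suppose that there is an $R$-linear map $\psi:S\to R_\pf$ with $\psi(1)=1$. Then
$p\nmid|H|$, and there is an $A$-linear map $S\to A_\pf$ sending $1$ to $1$.
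\end{lemma}

\begin{proof}
Choose $q$ with $\psi(S)\subseteq R^{1/q}$, and extend $\psi$ $K$-linearly to $L$.
Put $K_A=\Frac A$. The field $K_A^{1/q}=K_A\otimes_KK^{1/q}$ is Galois over
$K^{1/q}$ with group $H$; let $\Tr$ be its trace. For $x\in S$ there is a unique
$\psi_A(x)\in K_A^{1/q}$ such that
\[
\psi(ax)=\Tr(a\,\psi_A(x))\qquad\text{for all }a\in K_A.
\]
By uniqueness, $\psi_A$ is $A$-linear.

Let $\fp$ be a height-one prime of $R$. By Lemma~\ref{lem:AinS}, $A_\fp$ has
$R_\fp$-bases $(a_i)$ and $(a_i^*)$ that are dual for the trace. Then
$\psi_A(x)=\sum\psi(a_ix)a_i^*\in (A_\fp)^{1/q}$. As $A$ is normal,
$\psi_A(S)\subseteq A^{1/q}$.

Finally $1=\sum_{h\in H}h(\psi_A(1))$, and $H$ acts trivially on the residue field.
So $p\nmid|H|$ and $\psi_A(1)$ has non-zero residue. In case~(G), replace $\psi_A$
by its component of degree zero. Now divide by the unit $\psi_A(1)$.
\end{proof}

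\section{Flatness of the perfect closures}\label{sec:flat}

\begin{proposition}\label{prop:flat}
Suppose that there is an $A$-linear map $\psi:S\to A_\pf$ with $\psi(1)=1$. Then
$S_\pf$ is faithfully flat over $A_\pf$.
\end{proposition}

\begin{proof}
Extend the $\fm$-adic order of $L$ to a real valuation $v$ of $\overline K$. Its
centre on $R^+$ is a maximal ideal $\fn$ over $\fm$. Put $\Omega=(R^+)_\fn$. By
Lemma~\ref{lem:fd}, $\Omega$ is faithfully flat over $S_\fm$ and over
$(S_\pf)_\fm$.

Let $f=(f_1,\ldots,f_m)\in A^m$, and let $E\subseteq\Omega^m$ be the module of
relations on $f$. Choose $e_1,\ldots,e_\mu\in S^m$ minimally generating the
relations on $f$ over $S_\fm$. By flatness they generate $E$. Moreover they form a
basis of $E/\fa E$ over $\Omega/\fa$ for every ideal $\fa\supseteq\fm\Omega$. Since
$N$ fixes $f$, we have $\sigma e_i\in E$ for $\sigma\in N$.

\smallskip
\noindent Step 1. \emph{$\sigma e_i-e_i\in\fn E$ for all $\sigma\in N$ and all $i$.}

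First let $1\neq\sigma\in I_\fq$ with $\height\fq=1$. As $\fq\subseteq\fm_T$,
going-down gives a prime $\fQ\subseteq\fn$ of $R^+$ over $\fq$. Then
$\sigma x-x\in\fQ$ for all $x\in T_\pf$, so
$\sigma e_i-e_i\in E\cap\fQ\Omega^m$.

The prime $\fp=\fQ\cap S$ has height one, and $\Omega/\fQ\Omega$ is a localization
of $R^+/\fQ=(S/\fp)^+$. Let $I=(f_1,\ldots,f_m)S$. By flatness and
Lemma~\ref{lem:fd},
\[
(E\cap\fQ\Omega^m)/\fQ E\cong\Tor_1^\Omega(I\Omega,\Omega/\fQ\Omega)
\cong\Tor_2^S(S/I,\Omega/\fQ\Omega)=0 .
\]
Hence $\sigma e_i-e_i\in\fQ E\subseteq\fn E$.

The automorphisms of $R^+$ over $T$ are transitive on the primes over $\fm_T$. So
every $\sigma\in N$ extends to an automorphism of $R^+$ that preserves $\fn$, and
hence preserves $\fn E$. The identity
$\sigma\tau e_i-e_i=\sigma(\tau e_i-e_i)+(\sigma e_i-e_i)$ now gives the assertion
for all of $N$.

\smallskip
\noindent Step 2. \emph{$E$ is generated by elements of $(A_\pf)^m$.}

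Extend $\psi$ to a $K_A$-linear map $L\to\overline K$, where $K_A=\Frac A$. Let
$\Theta\subseteq N$ represent the $K_A$-embeddings of $L_1$ in $\overline K$. As
$L_1/K_A$ is separable, these embeddings form a $\overline K$-basis of the space
of $K_A$-linear maps $L_1\to\overline K$. So on $L_1$ we have
\[
\psi=\sum_{\sigma\in\Theta}\theta_\sigma\sigma,\qquad
\theta_\sigma\in\overline K,\qquad \sum_{\sigma\in\Theta}\theta_\sigma=1 .
\]
Choose $0\ne c\in R$ with $c\theta_\sigma\in R^+$ for all $\sigma$. By Step~1 there
is a finitely generated ideal $\fa$, with
$\fm\Omega\subseteq\fa\subseteq\fn\Omega$, such that $\sigma e_i-e_i\in\fa E$ for
all $\sigma\in\Theta$ and all $i$. Let $\varepsilon>0$ be the least value of $v$
on $\fa$.

Now take $q$ so large that $S^q\subseteq L_1$ and $v(c)<q\varepsilon$. Applying
powers, roots and $\psi$ coordinatewise, put
\[
e_i'=\psi(e_i^q)^{1/q}=\sum_{\sigma\in\Theta}\theta_\sigma^{1/q}\,\sigma e_i .
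\]
The first expression shows that $e_i'\in(A_\pf)^m$. The second shows that $e_i'$
is a relation on $f$, so $e_i'\in E$, and that
\[
c^{1/q}(e_i'-e_i)=\sum_{\sigma\in\Theta}(c\theta_\sigma)^{1/q}(\sigma e_i-e_i)
\in\fa E .
\]
Write $e_i'-e_i=\sum_jw_{ij}e_j$ with $w_{ij}\in\Omega$. The $e_j$ form a basis of
$E/\fa E$, so $c^{1/q}w_{ij}\in\fa$. Thus $v(w_{ij})\geq\varepsilon-v(c)/q>0$. By
Nakayama's lemma the $e_i'$ generate $E$.

\smallskip
\noindent Step 3. \emph{Conclusion.}

Frobenius is an automorphism of both $\Omega$ and $A_\pf$. So Step~2 holds for all
$f\in(A_\pf)^m$, and $\Omega$ is flat over $A_\pf$. Since $\Omega$ is faithfully
flat over $(S_\pf)_\fm$, the latter is flat over $A_\pf$. This proves flatness in
case~(L).

In case~(G), let $I\subseteq A_\pf$ be a homogeneous ideal. The graded module
$\Tor_1^{A_\pf}(A_\pf/I,S_\pf)$ vanishes at $\fm$, so it is zero. Flatness of a
graded module can be tested on homogeneous ideals, so $S_\pf$ is flat.

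In both cases the extension is integral, so it is faithfully flat.
\end{proof}

\section{A substitute for the Hilbert ideal}\label{sec:J}

In this section and the next, in case~(G), all ideals, modules and chosen elements
are taken to be homogeneous.

\begin{definition}
A \emph{flat pair} $(S,P)$ consists of a ring $S$ as in (L) or (G), of any
dimension $n$, and a ring $P=A_\pf$ over which $S_\pf$ is flat. Here $A\subseteq S$
is any finite extension of the same kind. An ideal $I$ of $S$ is \emph{extended}
if $IS_\pf$ is generated by elements of $P$.

A sum of proper extended ideals is proper and extended. Hence there is a largest
one, which we call $J=J(S,P)$. It contains $\fm\cap P$, so it is $\fm$-primary.
\end{definition}

\begin{lemma}\label{lem:free}
Let $M\ne0$ be a finitely generated $S$-module. Suppose that
$M\otimes_SS_\pf\cong M_0\otimes_PS_\pf$ for some $P$-module $M_0$. Then $M/JM$ is
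free over $S/J$.
\end{lemma}

\begin{proof}
By faithful flatness $M_0$ is finitely generated. Let $\mu$ be the minimal number
of generators of $M$. The entries of a minimal presentation matrix of $M$ generate
the proper ideal $\Fitt_{\mu-1}(M)$. Fitting ideals commute with base change, so
\[
\Fitt_{\mu-1}(M)S_\pf=\Fitt_{\mu-1}(M_0)S_\pf .
\]
Thus this ideal is extended, and the entries lie in $J$.
\end{proof}

\begin{proposition}\label{prop:ci}
$J$ is generated by a regular sequence $g_1,\ldots,g_n$. Writing $g$ for their
column vector, there is a matrix $U$ over $S_\pf$, congruent to the identity modulo
the maximal ideal, such that $f=Ug$ has entries in $P$.
\end{proposition}

\begin{proof}
By flatness, $J\otimes_SS_\pf=JS_\pf=(JS_\pf\cap P)\otimes_PS_\pf$. So $J/J^2$ is
free over $S/J$ by Lemma~\ref{lem:free}. In a noetherian local ring, an ideal of
finite projective dimension with free conormal module is generated by a regular
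sequence (Ferrand, Vasconcelos; \cite[Theorem~2.2.8]{BH}). This gives the first
assertion.

The $\Bbbk$-space $JS_\pf\cap P$ maps onto
$JS_\pf\otimes_{S_\pf}\Bbbk=J/\fm J$. Let $f_i$ be a preimage of the class of
$g_i$. Then $f_i-g_i$ is a combination of the $g_j$ with coefficients in the
maximal ideal of $S_\pf$.
\end{proof}

\begin{construction}\label{con:elem}
Let $(S,P)$ be a flat pair and $y=(y_1,\ldots,y_r)$ new variables. Let $t=yC+a$,
where $C\in\GL_r(S_\pf)$ and the entries of $a$ lie in the maximal ideal of
$S_\pf$. In case~(G) we require $y_i$ and $t_i$ to be homogeneous of the same
positive integer degree.

For large $q$ we have $S^{1/q}\langle y\rangle=S^{1/q}\langle t\rangle$, and
$S'=S\langle y\rangle$ is a finite extension of
$A\langle t_1^q,\ldots,t_r^q\rangle$. Let $P'$ be the perfect closure of the latter
ring. Put
\[
D_0=\bigcup_qA^{1/q}\langle t\rangle,\qquad
D=\bigcup_qS^{1/q}\langle t\rangle=D_0\otimes_PS_\pf=S'\otimes_SS_\pf .
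\]
With $\alpha$ running through $(\ints[1/p]\cap[0,1))^r$, we have
\begin{equation}\label{eq:dec}
P'=\bigoplus_\alpha D_0\,t^\alpha,\qquad S'_\pf=\bigoplus_\alpha D\,t^\alpha .
\end{equation}
So $S'_\pf=P'\otimes_PS_\pf$, and $(S',P')$ is a flat pair. We call it an
\emph{elementary extension} of $(S,P)$.
\end{construction}

\begin{proposition}\label{prop:min}
Let $(S',P')$ be an elementary extension and $J'=J(S',P')$. Then $J\subseteq J'$,
and every minimal generating set of $J$ is part of a minimal generating set of
$J'$.
\end{proposition}

\begin{proof}
The ideal $JS'$ is extended, so it lies in $J'$. Put $I=J'D\cap D_0$.
By~\eqref{eq:dec}, $J'S'_\pf=\bigoplus(J'D)t^\alpha$. This ideal is generated by
elements of $P'$, and the components of those elements lie in $I$. Hence $J'D=ID$.

The ring $M=S'/J'$ has finite length, so it is a finitely generated $S$-module.
Moreover
\[
M\otimes_SS_\pf=D/ID=(D_0/I)\otimes_PS_\pf .
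\]
By Lemma~\ref{lem:free}, $M$ is free over $S/J$. By Proposition~\ref{prop:ci}, $M$
is a complete intersection. A theorem of Avramov~\cite{Avr} says that if the target
of a flat local map is a complete intersection, then so is the closed fibre. Thus
the kernel of $\Bbbk\langle y\rangle\to M/\fm M$ is generated by the images of $r$
elements $h_1,\ldots,h_r\in J'$.

Flatness of $M$ over $S/J$ gives $J'=JS'+(h_1,\ldots,h_r)+\fm J'$. So
$J'=(g_1,\ldots,g_n,h_1,\ldots,h_r)$ by Nakayama's lemma. As $J'$ has height $n+r$,
these generators are minimal.
\end{proof}

\section{A tower of elementary extensions}\label{sec:tower}

Fix a flat pair $(S,P)$ with $P=A_\pf$.

\begin{construction}\label{con:tower}
We introduce blocks of variables in rounds $1,2,\ldots$. Each block is
\emph{attached} to a finite set of blocks from earlier rounds. Call a finite set
$\Sigma$ of blocks \emph{closed} if it contains, with each block, the set to which
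that block is attached.

Each block will define an elementary extension of the pair belonging to that set,
and hence of any larger pair in the system that does not yet involve the block.
Adjoining the blocks of a closed set $\Sigma$ in the order of their rounds thus
gives a flat pair $(S_\Sigma,P_\Sigma)$, starting from
$(S_\varnothing,P_\varnothing)=(S,P)$. Write $J_\Sigma=J(S_\Sigma,P_\Sigma)$.

In each round, attach the following blocks to every closed set $\Sigma$ of blocks
from earlier rounds.
\begin{itemize}
\item[(i)] For each $a$ in the maximal ideal of $(S_\Sigma)_\pf$, one variable $y$,
with $t=y-a$. In case~(G) use only homogeneous $a$ of positive integer degree.
\item[(ii)] One square matrix $y=(y_{ij})$ of variables, with the matrix $t$ defined
by
\[
1+t=(1+y)U^{-1}.
\]
Here $g$ and $f=Ug$ are chosen for $J_\Sigma$ as in Proposition~\ref{prop:ci}. In
case~(G), $y_{ij}$ has degree $\deg g_i-\deg g_j$ if this is positive, and is zero
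otherwise. The matrices $U-1$ and $t$ are then supported on the same positions.
\end{itemize}
Both are elementary extensions. The closed sets form a directed system. If
$\Sigma\subseteq\Sigma'$, then $(S_{\Sigma'},P_{\Sigma'})$ arises from
$(S_\Sigma,P_\Sigma)$ by finitely many elementary extensions. Put
\[
S_\infty=\bigcup_\Sigma S_\Sigma,\qquad P_\infty=\bigcup_\Sigma P_\Sigma,\qquad
V=(S_\infty)_\pf,\qquad B=S_\infty\cap P_\infty\subseteq V .
\]
Then $V$ is faithfully flat over $S_\infty$ and over $P_\infty$, and $A\subseteq B$.
The ring $B$ is local in case~(L), and $\mathbb N$-graded with $B_0=\Bbbk$ in
case~(G). Let $\fb$ be its (homogeneous) maximal ideal, so that $B/\fb=\Bbbk$.
\end{construction}

\begin{lemma}\label{lem:koszul}
Let $F_1,\ldots,F_m\in\fb$ be a regular sequence in $S_\infty$. Then
$(F_1,\ldots,F_m)S_\infty\cap B=(F_1,\ldots,F_m)B$, and the sequence is regular in
$B$.
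\end{lemma}

\begin{proof}
The blocks~(i) give $a=y-t$. So every element of $V$ (of integer degree, in
case~(G)) lies in $S_\infty+P_\infty$.

Let $b=\sum a_iF_i\in B$ with $a_i\in S_\infty$. By faithful flatness we also have
$b=\sum b_iF_i$ with $b_i\in P_\infty$. The sequence is regular in $V$. Hence
$a_i-b_i=\sum_jc_{ij}F_j$ for an alternating matrix $(c_{ij})$ over $V$. In case~(G)
its entries have integer degrees. Write $c_{ij}=c'_{ij}+c''_{ij}$, with $(c'_{ij})$
alternating over $S_\infty$ and $(c''_{ij})$ alternating over $P_\infty$. Then
\[
a_i':=a_i-\sum_jc'_{ij}F_j=b_i+\sum_jc''_{ij}F_j
\]
lies in $B$, and $b=\sum a_i'F_i$. This proves the first assertion.

Applied to initial segments, it shows that $B/(F_1,\ldots,F_i)$ embeds in
$S_\infty/(F_1,\ldots,F_i)$ for each $i$. The second assertion follows.
\end{proof}

\begin{proposition}\label{prop:gr}
The natural map $\Sym_\Bbbk(\fb/\fb^2)\to\bigoplus_j\fb^j/\fb^{j+1}$ is an
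isomorphism. Moreover $JS_\infty$ is generated by a regular sequence
$F_1,\ldots,F_n\in\fb$ whose classes in $\fb/\fb^2$ are linearly independent.
\end{proposition}

\begin{proof}
For a closed set $\Sigma$, a block~(ii) attached to it gives a vector
\[
F^\Sigma:=(1+y)g=(1+t)f ,
\]
whose entries lie in both $S_\infty$ and $P_\infty$. For large $\Sigma'$ these
entries minimally generate the complete intersection ideal $J_\Sigma S_{\Sigma'}$.
So they form a regular sequence in $S_\infty$.

By Lemma~\ref{lem:koszul}, $I_\Sigma:=J_\Sigma S_\infty\cap B$ is generated by the
$B$-regular sequence $F^\Sigma$. The natural map
\[
I_\Sigma/\fb I_\Sigma\longrightarrow J_\Sigma S_\infty\otimes_{S_\infty}\Bbbk
=J_\Sigma\otimes_{S_\Sigma}\Bbbk
\]
sends these generators to a basis, so it is bijective. By
Proposition~\ref{prop:min}, the maps
$I_\Sigma/\fb I_\Sigma\to I_{\Sigma'}/\fb I_{\Sigma'}$ are therefore injective for
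$\Sigma\subseteq\Sigma'$.

Every element of $\fb$ lies in $S_\Sigma\cap P_\Sigma$ for some $\Sigma$, and then in
$J_\Sigma$. So $\fb$ is the directed union of the $I_\Sigma$. A regular sequence in
any commutative ring is quasi-regular~\cite[Theorem~16.2]{Mat}. Hence
\[
\fb^j/\fb^{j+1}=\varinjlim_\Sigma I_\Sigma^j\otimes_B\Bbbk
=\varinjlim_\Sigma\Sym^j(I_\Sigma/\fb I_\Sigma)=\Sym^j(\fb/\fb^2).
\]
For the last assertion take $F^\varnothing$, and use the injectivity of the
transition maps.
\end{proof}

\begin{proposition}\label{prop:structure}
If $(S,A_\pf)$ is a flat pair, then $A$ satisfies statements \eqref{it:sand} and
\eqref{it:retr} of Theorem~\ref{thm:main}.
\end{proposition}

\begin{proof}
Extend $F_1,\ldots,F_n$ to a family $(F_\omega)$ in $\fb$ lifting a basis of
$\fb/\fb^2$. Consider the map $\Bbbk[(z_\omega)]\to B$ with
$z_\omega\mapsto F_\omega$. By Proposition~\ref{prop:gr} it induces isomorphisms
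\[
\Bbbk[(z_\omega)]/(z_\omega)^j\cong B/\fb^j\qquad(j\geq1).
\]
In case~(G) it is therefore itself an isomorphism. Set $z_\omega=0$ for
$\omega\notin\{1,\ldots,n\}$, and in case~(L) pass to the limit over $j$. We get a
local (or graded) $\Bbbk$-algebra map
\[
\pi:B\longrightarrow\Bbbk\langle z_1,\ldots,z_n\rangle,\qquad \pi(F_i)=z_i .
\]

\eqref{it:sand}: Take $f=Ug$ for $J$ as in Proposition~\ref{prop:ci}. Choose $q$ such
that all $u_i:=f_i^q$ lie in $A$. The $u_i$ and the $g_i^q$ generate the same ideal
of $S_\pf$, hence of $S$. So the $u_i$ form a system of parameters of $A$ and a
regular sequence in $S_\infty$, and
\[
(u_1,\ldots,u_n)S_\infty=(F_1^q,\ldots,F_n^q)S_\infty .
\]
By Lemma~\ref{lem:koszul}, the two sequences generate the same ideal of $B$. Thus
the $\pi(u_i)$ generate $(z_1^q,\ldots,z_n^q)$. It follows that $\pi$ makes
$\Bbbk\langle z_1,\ldots,z_n\rangle$ a free module of rank $q^n$ over
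$\Bbbk\langle u_1,\ldots,u_n\rangle$. The domain $A$ is integral over the latter ring,
so $\pi$ is injective on $A$.

\eqref{it:retr}: In case~(G), $A$ is finitely generated. So it lies in a polynomial
subring $B'$ of $B$ generated by finitely many $F_\omega$. Sending all the variables
$t$ and their roots to zero defines a graded $P$-algebra map $P_\infty\to P$. Its
restriction to $B'$ is the identity on $A$, and has image in $A^{1/q}$ for some $q$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
Lemma~\ref{lem:psi} and Proposition~\ref{prop:flat} show that (1) implies (2). By
Proposition~\ref{prop:structure}, (2) implies \eqref{it:sand}, and it implies (3) in
case~(G).

(2)$\implies$(1): Choose $A$-module generators $s_0=1,s_1,\ldots,s_r$ of $S$, and
finitely many generating relations $\sum_ja_{ij}s_j=0$. The linear system
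\[
X_0=1,\qquad \sum_ja_{ij}X_j=0
\]
has a solution in $S_\pf$. By faithful flatness it has one in $A_\pf$. This solution
defines an $A$-linear map $S\to A_\pf$ sending $1$ to $1$. Compose it with
$|H|^{-1}\sum_{h\in H}h$.

(3)$\implies$(2): Extend the given maps $A\to B'\to A_\pf$ to ring maps
\[
R^+\xrightarrow{\ \alpha\ }(B')^+\xrightarrow{\ \beta\ }R^+ .
\]
The composite is an $A$-algebra endomorphism of $R^+$. So it is an automorphism, and
it fixes $A_\pf$. Let $e$ be a relation over $R^+$ on some $f\in(A_\pf)^m$. By
Lemma~\ref{lem:fd} applied to $B'$, the vector $\alpha(e)$ is a $(B')^+$-combination
of relations on $\alpha(f)$ over $B'_\pf$. Applying $\beta$ and then
$(\beta\alpha)^{-1}$, we see that $e$ is an $R^+$-combination of relations on $f$ over
$A_\pf$. Thus $R^+$ is flat over $A_\pf$. Since $R^+$ is faithfully flat over $S_\pf$,
statement~\eqref{it:flat} follows.
\end{proof}

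\begin{proof}[Proof of Theorem~\ref{thm:main}]
A direct summand is normal and satisfies condition~(1) of Theorem~\ref{thm:iff}. Apply
that theorem and Lemma~\ref{lem:AinS}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gs}]
The identity component of $G$ is infinitesimal, so it fixes $S^q$ for large $q$. Hence
$R=S^G$ satisfies $R_\pf=(S_\pf)^{G(\Bbbk)}$. The group $\Gamma$ of
Construction~\ref{con:A} is therefore a quotient of $G(\Bbbk)$. So $H$ is a $p$-group
of order prime to $p$, and $A=R$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:top}]
(1): Let $\varphi:U'\to U$ be the map of punctured spectra given by
$A\subseteq\Bbbk[[z_1,\ldots,z_n]]$. Its separable degree $s$ is a power of $p$.

Let $\rho:U''\to U$ be the normalization of $U$ in a normal closure of the function
field of $U'$. The automorphism group of $\rho$ is transitive on geometric fibres, so
the invariants of $\rho_*\ints/\ell$ form the constant sheaf. Summing over the $s$
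conjugates thus gives a map $\varphi_*\ints/\ell\to\ints/\ell$ whose composite with
$\ints/\ell\to\varphi_*\ints/\ell$ is multiplication by $s$.

Hence $H^i(U,\ints/\ell)$ embeds in $H^i(U',\ints/\ell)$. The latter group vanishes for
$0<i<2n-1$, by cohomological purity for regular schemes~\cite{Fuj}.

(2): Let $R$ be the completed local ring, of dimension $n=m+1\geq3$. It is a complete
intersection with an isolated singularity. By purity of the branch locus, $A$ is \'etale
over the punctured spectrum of $R$. By Grothendieck's purity theorem for complete
intersections~\cite[X, 3.4]{SGA2}, it is \'etale over $R$. So $A=R$.

The blow-up of the closed point of $\Spec R$ is regular, with exceptional divisor $Y$.
Proper base change and cohomological purity give exact sequences
\[
H^{i-2}(Y,\ints/\ell)\xrightarrow{\ h\ }H^i(Y,\ints/\ell)\longrightarrow
H^i(U,\ints/\ell),
\]
where $h$ is the hyperplane class and Tate twists are suppressed. By~(1), the map $h$ is
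onto for $0<i\le2m$. So $h^m$ generates $H^{2m}(Y,\ints/\ell)\cong\ints/\ell$. This means
that $\ell\nmid\deg Y$, for every prime $\ell\ne p$.

(3): The cone over a smooth quadric is strongly $F$-regular, so it splits off from every
finite extension~\cite{HH94}. Since $\deg Y=2$, statement~(2) rules out a finite regular
extension. A surjection $\mathbb P^m\to Y$ is finite, and would give such an extension on
passing to completed cones.
\end{proof}

\section{Examples}\label{sec:examples}

The first example shows that Frobenius cannot be removed from Theorem~\ref{thm:main} or
Corollary~\ref{cor:gs}. The second shows that $p=2$ must be excluded in
Corollary~\ref{cor:top}(3).

\begin{example}\label{ex:alpha}
Let $S=\Bbbk[a,b,c,d]$. The derivations
\[
D_1=a\partial_b+c\partial_d,\qquad D_2=a\partial_c+b\partial_d
\]
commute and have $p$-th power zero. They define a linear action of the unipotent group
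scheme $G=\alpha_p\times\alpha_p$, which fixes
\[
R=\Bbbk[a,\,b^p,\,c^p,\,d^p,\,ad-bc]\cong\Bbbk[a,u,v,w,z]/(z^p-a^pw+uv).
\]
This hypersurface is singular exactly along the line $a=u=v=z=0$, so it is normal.

The ring $R[d]=\Bbbk[a,d,bc,b^p,c^p]$ is spanned by the monomials whose exponents of $b$
and $c$ are congruent modulo $p$. Hence it is a direct summand of $S$, and $S$ has rank $p$
over it. Since $D_1d\neq0$ and $d^p\in R$, the ring $R[d]$ is free over $R$ with basis
$1,d,\ldots,d^{p-1}$. Therefore $R$ is a direct summand of $S$, and $S$ has rank $p^2$ over
$R$.

We have $D_1d\ne0$ and $D_1c=0\ne D_2c$. So $S$ has rank at least $p^2$ over $S^G$, and
normality gives $R=S^G$. Thus $S^G$ is a direct summand that is not a polynomial ring. Its
Hilbert ideal $(a,bc,b^p,c^p,d^p)$ is not a complete intersection, whereas the ideal $J$ of
Section~\ref{sec:J} is $\fm$.

The completion $\widehat R$ is not a tame quotient of a regular ring either. Otherwise,
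after dividing by the reflection subgroup, it would have a regular cover that is \'etale in
codimension one. By the proof of Lemma~\ref{lem:AinS}, this cover would embed in
$\widehat S$. But $\widehat S$ is purely inseparable over $\widehat R$, so the cover would
be $\widehat R$ itself, which is singular.
\end{example}

\begin{example}
Let $p=2$ and $S=\Bbbk[y_1,\ldots,y_{2r}]$. The subring generated by the $x_i=y_i^2$ and by
$z=y_1y_2+\cdots+y_{2r-1}y_{2r}$ is defined by the equation
\[
z^2=x_1x_2+\cdots+x_{2r-1}x_{2r}.
\]
It is the cone over a smooth quadric of dimension $2r-1$, and $S$ is a finite regular cover
of it. The degree of the quadric is $p$, as Corollary~\ref{cor:top}(2) permits.
\end{example}

\end{document}
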